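\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Removing semicircular noise via one orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
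\begin{abstract}
Major and Shlyakhtenko proved that
$$W^*(N,\bX+\sqrt{t}\bS)=W^*(N,\bX,\bS)\qquad(t>0)$$
when $N$ is diffuse, separable and abelian, $\bX$ generates an $N$-$N$ bimodule disjoint from the coarse one, and $\bS$ is a free semicircular family, free from $W^*(N,\bX)$. We derive this from a single inner product computation, which involves no spectral measures or approximations and works for every $N$. We also give an elementary proof that the identity implies strong 1-boundedness for hyperfinite $N$, and we show that in their non-prime and Property $C'$ examples it holds for all generating tuples.
\end{abstract}

\section{Introduction}

Free entropy was used by Voiculescu \cite{Voi96} to show that free group factors have no Cartan subalgebras, and by Ge \cite{Ge98} to show that they are prime. Jung \cite{Jun07} isolated the common obstruction, strong 1-boundedness, and Hayes \cite{Hay18} expressed it as the finiteness of an invariant $h$, the 1-bounded entropy. Extending \cite[Section 7]{Voi96}, Hayes proved that $h(M)\leq h(N)$ if $N\subseteq M^\omega$ is diffuse and $M$ has generators lying in an $N$-$N$ bimodule disjoint from the coarse bimodule $L^2(N)\otimes L^2(N)$.

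Major and Shlyakhtenko \cite{MS25} found a counterpart of this result that makes no reference to matrices. Let $\bX$ be a self-adjoint $d$-tuple, and $\bS$ a free semicircular $d$-tuple which is free from $W^*(N,\bX)$. Their main theorem says that if $N$ is diffuse, separable and abelian, and the bimodule generated by $\bX$ is disjoint from the coarse one, then $\bX$ can be recovered from its perturbation:
$$\bX\subset W^*(N,\bX+\sqrt{t}\bS)\quad\text{for all }t>0.$$
In other words, the free Fisher information of $\bX+\sqrt{t}\bS$ relative to $N$ takes its largest possible value $d/t$.

Their proof, the only earlier one known to us, builds a filter. It realizes $N$ on a probability space, attaches spectral measures to the entries of $\bX$ and $\bS$, and converts disjointness into mutual singularity of these measures. It then draws on \cite{Voi96,Hay18} for a net in $N\odot N^{\mathrm{op}}$ which asymptotically kills $\bX$ and fixes $\bS$, and passes to the limit.

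Our main point is that all of these steps can be dropped. We keep the idea of \cite{MS25} that $\bX$ and $\bS$ lie in disjoint bimodules, but apply the definition of disjointness directly to the orthogonal projection onto the complement of $W^*(N,\bX+\sqrt{t}\bS)$. The distance from $\bX$ to that algebra is then computed in one line. The principle at work, that a subrepresentation of a sum of two disjoint representations splits, is classical (cf.\ \cite[Section 5.2]{Dix77}), and the use of disjointness to separate signal from noise goes back to Furstenberg \cite{Fur67}.

The remainder of the paper treats the applications. We recover the examples of \cite{MS25} and remove the restrictions placed there on the generators. We also reprove the implication to strong 1-boundedness. In \cite{MS25} this rests on the conditional form \cite{JP24} of the inequality $\chi\leq\chi^*$ of \cite{BCG03}, together with an adaptation of a packing lemma of Jung \cite{Jun03}. We use asymptotic freeness and the Cauchy--Schwarz inequality in their place. The resulting bound on $h$ for the examples is already known \cite{Hay18}.

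\section{Main Results}

The main theorem comes first. Its proof uses nothing beyond the definitions in the next two paragraphs.

Let $(P,\tau)$ be a tracial von Neumann algebra generated by a unital von Neumann subalgebra $N$, a self-adjoint tuple $\bX=(x_1,\dots,x_d)$, and a free $(0,1)$-semicircular family $\bS=(s_1,\dots,s_d)$ which is free from $W^*(N,\bX)$. Put
$$M=W^*(\bX),\qquad M_t=W^*(N,\bX+\sqrt{t}\bS)\quad(t\geq0),$$
and let $E_t$ be the trace-preserving conditional expectation onto $M_t$, viewed also as an orthogonal projection on $L^2(P)$. This includes the setting of \cite{MS25}, where $N\subseteq M^\omega$ for a free ultrafilter $\omega$ and $P\subseteq W^*(\bX,\bS)^\omega$. Indeed, a family free from $M$ is free from $M^\omega$, since centered elements of $M^\omega$ lift to centered sequences.

A \emph{bimodule map} is a bounded linear map between Hilbert $N$-$N$ bimodules which commutes with both actions. Its adjoint is again a bimodule map. Two bimodules are \emph{disjoint}, written $\mathcal H\perp\mathcal K$, if every bimodule map $\mathcal H\to\mathcal K$ is zero. (By polar decomposition, this is the same as having no isomorphic nonzero sub-bimodules.) We write $L^2(N\bX N)$ for the closed span of $\bigcup_iNx_iN$ in $L^2(P)$.

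\begin{thm}[{cf.\ \cite[Theorem 2.1]{MS25}}]\label{main}
If $L^2(N\bX N)\perp L^2(N)\otimes L^2(N)$, then for every $t>0$ we have $\bX\subset M_t$, that is,
\begin{equation}\label{maineq}
W^*(N,\bX+\sqrt{t}\bS)=W^*(N,\bX,\bS).
\end{equation}
\end{thm}

\begin{proof}
Fix $i$ and write $x=x_i$, $s=s_i$. Freeness gives $\tau(sasb)=\tau(a)\tau(b)$ for $a,b\in N$, so $V(a\otimes b)=asb$ defines an isometric bimodule map $V:L^2(N)\otimes L^2(N)\to L^2(P)$. The projection $q=1-E_t$ is a bimodule map too, because $N\subseteq M_t$. By disjointness, $V^*q$ vanishes on $L^2(N\bX N)$. Since $qx$ is orthogonal to $x+\sqrt{t}s\in M_t$,
$$\norm{qx}_2^2=\ip{qx,x}=-\sqrt{t}\,\ip{qx,s}=-\sqrt{t}\,\ip{V^*qx,1\otimes1}=0.$$
Thus $x=E_t(x)\in M_t$, and then $s\in M_t$ as well.
\end{proof}

\begin{rem}
We did not need $N$ to be diffuse, separable or abelian. Of $\bS$ we used only that each $s_i$ is self-adjoint, centered, of variance one, and free from $N$.
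\end{rem}

We turn to examples. Following \cite{Hay18}, call $y\in P$ \emph{singular} if $Ty=0$ for all bimodule maps $T:L^2(P)\to L^2(N)\otimes L^2(N)$. The singular elements form a $\norm{\cdot}_2$-closed subspace of $P$. A bimodule map defined on a closed sub-bimodule extends by zero, so the hypothesis of Theorem \ref{main} says exactly that each $x_i$ is singular.

There is a standard test (cf.\ \cite[Proposition 3.2]{Hay18}): $y$ is singular if $u_nyv_n=y$ for some unitaries $u_n,v_n\in N$ with $u_n\to0$ weakly. Indeed, $\ip{u_n\xi v_n,\zeta}\to0$ for elementary tensors $\xi,\zeta\in L^2(N)\otimes L^2(N)$, hence for all vectors, and so $\norm{Ty}^2=\ip{u_n(Ty)v_n,Ty}\to0$. A diffuse algebra contains a weakly null sequence of unitaries. The test therefore applies to any $y$ commuting with a diffuse unital subalgebra of $N$ (take $v_n=u_n^*$). If $N$ is diffuse, it also applies to any unitary $y$ normalizing $N$ (take $v_n=y^*u_n^*y$).

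\begin{cor}\label{cartan}
Suppose $M$ is diffuse, and either (a) $N$ is a Cartan subalgebra of $M$, or (b) $N$ is a diffuse subalgebra of $M'\cap M^\omega$. Then \eqref{maineq} holds for every $t>0$ and every tuple $\bX$ generating $M$.
\end{cor}
\begin{proof}
All elements of $M$ are singular. In (a) this is because the normalizing unitaries span a $\norm{\cdot}_2$-dense subspace, and in (b) it is because $M$ commutes with $N$.
\end{proof}

An algebra $N$ as in (b) exists when $M$ has property $\Gamma$ \cite{Dix69}. In the other examples of \cite{MS25}, the test applies only to particular generators, and Theorem \ref{main} gives \eqref{maineq} for those. The next lemma lets us pass to arbitrary generators.

\begin{lem}\label{anygen}
Whether or not the $x_i$ are singular, every singular element $y$ belongs to $M_t$ for all $t>0$. Hence \eqref{maineq} holds whenever $M_0=W^*(N,\bX)$ is generated by $N$ and some set of singular elements.
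\end{lem}
\begin{proof}
The element $\eta=y-E_t(y)$ is singular, since $1-E_t$ is a bimodule map. We show that $\eta=0$.

First, $\eta\in M_0$. The space $L^2(P)\ominus L^2(M_0)$ is the closed span of the elements $bwb'$, where $b,b'\in M_0$ and $w$ is an alternating product of centered elements of $W^*(\bS)$ and $M_0$ which starts and ends in $W^*(\bS)$. By freeness, $\tau(w^*cwc')=\norm{w}_2^2\,\tau(c)\tau(c')$ for $c,c'\in M_0$. So $V(a\otimes a')=abwb'a'$ defines a bimodule map on $L^2(N)\otimes L^2(N)$, of norm at most $\norm{b}\norm{w}_2\norm{b'}$, and $\ip{\eta,bwb'}=\ip{V^*\eta,1\otimes1}=0$.

As $\eta$ lies in $M_0$ and is orthogonal to $M_t$, it is orthogonal to $E_0(M_t)$. It now suffices to show that $E_0(M_t)$ contains every monomial $a_0x_{i_1}a_1\cdots x_{i_n}a_n$ with $a_j\in N$. For $r\geq1$ and $b_j\in M_0$, the integration by parts formula for a semicircular family free from $M_0$ \cite[Section 3]{Voi98a} reads
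$$E_0(b_0s_{j_1}b_1\cdots s_{j_r}b_r)=\sum_{l=2}^r\delta_{j_1j_l}\,\tau(b_1s_{j_2}\cdots s_{j_{l-1}}b_{l-1})\,E_0(b_0b_ls_{j_{l+1}}\cdots s_{j_r}b_r).$$
Expanding and applying this repeatedly, we see that
$$E_0\big(a_0(x_{i_1}+\sqrt{t}s_{i_1})a_1\cdots(x_{i_n}+\sqrt{t}s_{i_n})a_n\big)-a_0x_{i_1}a_1\cdots x_{i_n}a_n$$
is a linear combination of monomials of degree less than $n$ in $\bX$. Induction on $n$ completes the proof.
\end{proof}

\begin{cor}\label{nonprime}
In each of the following cases, \eqref{maineq} holds for every $t>0$ and every tuple $\bX$ generating $M$.
\begin{enumerate}
\item $M=Q_1\overline{\otimes}Q_2$ and $N=N_1\overline{\otimes}N_2$, where $N_j\subseteq Q_j$ are diffuse.
\item $M=W^*(v_1,\dots,v_n)$ and $N=W^*(u_1,\dots,u_n)$, where $u_j\in M^\omega$ is a unitary with diffuse spectrum commuting with $v_j$. (Unitaries $v_j$ with Property $C'$ \cite{GP17} admit such $u_j$, with $N$ abelian.)
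\end{enumerate}
\end{cor}
\begin{proof}
Each of $Q_1\otimes1$, $1\otimes Q_2$ and $v_j$ commutes with a diffuse subalgebra of $N$, so Lemma \ref{anygen} applies.
\end{proof}

\subsection{Non-microstates free entropy}

By \cite[Corollary 3.9]{Voi98a}, the relative free Fisher information of the perturbed tuple is
$$\Phi^*(\bX+\sqrt{t}\bS:N)=\frac1t\sum_{i=1}^d\norm{E_t(s_i)}_2^2.$$
This equals $d/t$ precisely when \eqref{maineq} holds. If it does so for all $t>0$, then, as in \cite{MS25},
$$\chi^*(\bX+\sqrt{t}\bS:N)=\frac12\int_0^\infty\Big(\frac{d}{1+r}-\frac{d}{t+r}\Big)\,dr+\frac d2\log(2\pi e)=\frac d2\log(2\pi et).$$
These formulas are not used below, where we go directly from \eqref{maineq} to a count of microstates.

\subsection{Conditional microstates}

From now on $N$ is diffuse and generated by a finite self-adjoint tuple $\bY$. Fix $R\geq1$ larger than the operator norms of all entries of $\bX$ and $\bY$. For tuples of $k\times k$ matrices, put $\norm{\bA}_2^2=\sum_i\tr_k(A_i^*A_i)$, where $\tr_k$ is the normalized trace. Given a self-adjoint tuple $\bZ$ in $P$, the microstate space $\Gamma_R(\bZ;m,\gamma,k)$ consists of the tuples of self-adjoint $k\times k$ matrices of operator norm at most $R$ whose moments of degree at most $m$ differ from those of $\bZ$ by less than $\gamma$.

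Let $\bG=\bG^{(k)}$ be a $d$-tuple of independent GUE matrices, so that its density on $M_k(\C)_{\mathrm{s.a.}}^d$ is proportional to $\exp(-k^2\norm{\bG}_2^2/2)$. We need Voiculescu's asymptotic freeness theorem in expectation (\cite{Voi91,Voi98b}; see \cite[Lecture 22]{NS06}). It says that if $(\bA_n,\bB_n)$ are deterministic, uniformly bounded self-adjoint tuples of sizes $k_n\to\infty$ which converge in moments to $(\bX,\bY)$, then
\begin{equation}\label{asyfree}
\mathbb E\tr_{k_n}f(\bA_n,\bB_n,\bG^{(k_n)})\longrightarrow\tau(f(\bX,\bY,\bS))
\end{equation}
for every non-commutative polynomial $f$.

The next lemma treats microstates as codewords sent through a Gaussian channel. Its proof is a standard change of measure version of Shannon's bound \cite{Sha49} on the number of codewords that can be decoded.

\begin{lem}\label{count}
Suppose \eqref{maineq} holds for some $t>0$, and let $\epsilon>0$. There are $m,\gamma,k_0$ such that, for all $k\geq k_0$ and all tuples $\bB$ of $k\times k$ matrices, the set
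$$\Omega_{\bB}=\{\bA:(\bA,\bB)\in\Gamma_R(\bX,\bY;m,\gamma,k)\}$$
is covered by at most $2e^{k^2dR^2/t}$ open $\norm{\cdot}_2$-balls of radius $4\epsilon$.
\end{lem}
\begin{proof}
Since $\bX\subset M_t$, there is a $d$-tuple $p$ of polynomials with $\norm{\bX-p(\bY,\bX+\sqrt{t}\bS)}_2<\epsilon$. We can choose $m,\gamma,k_0$ so that
\begin{equation}\label{decode}
\mathbb E\,\norm{\bA-p(\bB,\bA+\sqrt{t}\bG)}_2^2<\epsilon^2\quad\text{for all }k\geq k_0,\ (\bA,\bB)\in\Gamma_R(\bX,\bY;m,\gamma,k).
\end{equation}
Otherwise, counterexamples for $(m,\gamma,k_0)=(n,1/n,n)$ would contradict \eqref{asyfree}.

Fix $k\geq k_0$ and $\bB$. Let $\mu_{\bA}$ be the law of $\bA+\sqrt{t}\bG$. Completing the square gives $\int(d\mu_{\bA}/d\mu_0)^2\,d\mu_0=e^{k^2\norm{\bA}_2^2/t}$. For $\bA\in\Omega_{\bB}$, put
$$D_{\bA}=\{\mathbf C\in M_k(\C)_{\mathrm{s.a.}}^d:\norm{\bA-p(\bB,\mathbf C)}_2<2\epsilon\}.$$
Then $\mu_{\bA}(D_{\bA})\geq3/4$ by \eqref{decode} and Markov's inequality, so Cauchy--Schwarz yields
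$$\tfrac12\leq\mu_{\bA}(D_{\bA})^2\leq e^{k^2dR^2/t}\,\mu_0(D_{\bA}).$$
If the points of a set $F\subseteq\Omega_{\bB}$ are at mutual distance at least $4\epsilon$, then the sets $D_{\bA}$, $\bA\in F$, are disjoint. As $\mu_0$ is a probability measure, $\abs{F}\leq2e^{k^2dR^2/t}$. A maximal such $F$ provides the centers of the cover.
\end{proof}

\subsection{Strong 1-boundedness}

For a set $\Omega$ of matrix tuples, let $K_\epsilon(\Omega)$ be the least size of a set $F\subseteq\Omega$ such that every tuple in $\Omega$ has a simultaneous unitary conjugate at $\norm{\cdot}_2$-distance less than $\epsilon$ from a point of $F$. We use the description of $h$ by unitary orbits.

\begin{defn}[{\cite[Appendix A]{Hay18}, \cite[Appendix A]{HJKE25}}]
Let $\bZ$ be a finite self-adjoint tuple, with entries of norm less than $R$, generating a diffuse algebra. The \emph{1-bounded entropy} of $W^*(\bZ)$ is
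$$h(W^*(\bZ))=\sup_{\epsilon>0}\,\inf_{m,\gamma}\,\limsup_{k\to\infty}\frac1{k^2}\log K_\epsilon(\Gamma_R(\bZ;m,\gamma,k)).$$
\end{defn}

This number depends neither on $R$ nor on the generators, and the algebra is strongly 1-bounded exactly when $h<\infty$. We will quote two general facts from \cite[Section 2.2]{HJKE25}. First, hyperfinite algebras have $h\leq0$. Second, if $M\subseteq Q\subseteq M^\omega$, then $h(M)\leq h(Q)$. In the notation of that paper, the latter is the chain $h(M)=h(M:M^\omega)\leq h(Q:Q)=h(Q)$.

\begin{thm}\label{entropy}
If \eqref{maineq} holds for some $t>0$, then
$$h(W^*(N,\bX))\leq h(N)+\frac{dR^2}{t}.$$
In particular, if $N\subseteq M^\omega$ is hyperfinite, then $M$ is strongly 1-bounded; and if moreover \eqref{maineq} holds for all $t>0$, then $h(M)\leq0$.
\end{thm}
\begin{proof}
Given $\epsilon>0$, take $m,\gamma,k_0$ from Lemma \ref{count} and put $\delta=\min\{\epsilon,\gamma/(2mR^m)\}$. Let $m'\geq m$, $\gamma'\leq\gamma/2$ and $k\geq k_0$, and let $F$ attain $K_\delta(\Gamma_R(\bY;m',\gamma',k))$.

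Take $(\bA,\bB)\in\Gamma_R(\bX,\bY;m',\gamma',k)$. After a unitary conjugation, $\norm{\bB-\bB'}_2<\delta$ for some $\bB'\in F$. Replacing $\bB$ by $\bB'$ changes each moment of degree at most $m$ by at most $mR^m\delta\leq\gamma/2$, so $\bA\in\Omega_{\bB'}$. Hence $(\bA,\bB)$ is within $5\epsilon$ of $(\bA',\bB')$, where $\bA'$ is one of the centers which Lemma \ref{count} provides for $\Omega_{\bB'}$. Doubling the radius to move the centers into the microstate space, we get
$$K_{10\epsilon}(\Gamma_R(\bX,\bY;m',\gamma',k))\leq2e^{k^2dR^2/t}\,K_\delta(\Gamma_R(\bY;m',\gamma',k)).$$
Apply $\limsup_kk^{-2}\log$, then take the infimum over $m',\gamma'$ and the supremum over $\epsilon$. This proves the inequality.

If $N\subseteq M^\omega$ is hyperfinite, the two quoted facts give $h(M)\leq h(W^*(N,\bX))\leq dR^2/t$. For the last assertion, let $t\to\infty$.
\end{proof}

In Corollaries \ref{cartan} and \ref{nonprime}, the algebras listed below admit a choice of $N$ which is diffuse, abelian and separable, and so generated by one self-adjoint element. Theorem \ref{entropy} therefore gives the following known result.

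\begin{cor}[\cite{Jun07,Hay18}]
Let $M$ be a finitely generated diffuse tracial von Neumann algebra. Suppose that $M$ has a Cartan subalgebra, has property $\Gamma$, is a tensor product of two diffuse algebras, or is generated by finitely many unitaries with Property $C'$. Then $h(M)\leq0$.
\end{cor}

\end{document}
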